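\documentclass[journal,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On the Stopping Sets of Subquadratic Size in Array Low-Density Parity-Check Codes of Polynomial Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the array low-density parity-check (LDPC) code of length $q^2$ and column weight $m$ when $m$ grows and the prime $q$ is only polynomially large in $m$. For every $\eps>0$, we prove that a stopping set of size $n\le m^{2-\eps}$ must be concentrated: it meets at most $m^{\eps}(n/m)^2$ block columns, and more than two fifths of it lies in block columns that each contain more than $m^{1-\eps}$ of its elements. Hence, iterative decoding corrects every pattern of $m^{2-\eps}$ erasures with at most $m^{1-\eps}$ erasures per block column. The two exponents cannot both be raised, since we construct a stopping set with $O(m^2\log m)$ elements and $O(m\log m)$ elements per block column. It also follows that the minimum distance is at least $m^{3/2-\eps}$ at polynomial length, and that an explicit full-length array code with at most $3m$ block rows has stopping distance greater than $m^{2-\eps}$. The main tool is a new bound on the number of pairs of lattice points that are joined by a line of integer slope.
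\end{abstract}

\section{Introduction}

Fan's array low-density parity-check (LDPC) code $\mathcal C(q,m)$ \cite{fan}, where $q$ is an odd prime and $m\le q$, is defined by an $m\times q$ array of circulant permutation matrices. We write $d(q,m)$ for its minimum distance and $h(q,m)$ for its stopping distance.

Earlier work on these parameters has mostly treated one value of $m$ at a time. The results of Mittelholzer \cite{mit}, Yang and Helleseth \cite{yan}, Sugiyama and Kaji \cite{sug}, and Rosnes, Ambroze, and Tomlinson \cite{ros} give $d(q,m)\le 6,10,12,20,24$ for $m=3,4,5,6,7$, respectively, when $q>11$. Stopping sets were studied in, e.g., \cite{esm,liu}. The behavior for larger $m$ was left as an open problem in \cite{ros}. The bound $(m+1)!$ of MacKay and Davey \cite{mac} applies for $q>m$, while the published lower bounds for general $m$ that we know of are linear in $m$.

Related questions over the integers have been studied in hashing and in discrete tomography. Klassen and Woelfel \cite{kla} obtained the lower bound $2m$ for the integer version of $\mathcal C(q,m)$. Alpers and Larman \cite{al} found lattice sets of size $O(m^{3+\eps})$ with equal line sums in $m$ suitable directions. Recently, Alpers \cite{alp} proved that a nonzero, finitely supported, \emph{complex-valued} function with vanishing line sums in $m$ lattice directions has $\Omega(m^2)$ points in its support. His proof uses moments in characteristic zero. It does not apply to binary codewords, to stopping sets, or to coordinates taken modulo a prime of polynomial size.

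In this work, we reach the quadratic scale for stopping sets. Call the largest number of elements that a set has in one block column its \emph{load}. For every $\eps>0$, all large $m$, and all primes $q\ge m^{C(\eps)}$, we prove the following.
\begin{enumerate}
\item A nonempty stopping set has size greater than $m^{2-\eps}$ or load greater than $m^{1-\eps}$, and a stopping set of size $n$ meets at most $m^\eps(n/m)^2$ block columns (Theorem~\ref{th:main}).
\item $d(q,m)\ge m^{3/2-\eps}$ (Theorem~\ref{th:dist}).
\item The array code with block rows $i$, $i^{-1}$, and $1+i^{-1}$, $1\le i\le m$, has stopping distance greater than $m^{2-\eps}$ (Theorem~\ref{th:three}).
\item $\mathcal C(q,m)$ has a stopping set of size $O(m^2\log m)$ and load $O(m\log m)$ (Theorem~\ref{th:upper}).
\end{enumerate}
The first and last results show that
\[
m^{2-2\eps}\le \min_S\ \max\{|S|,\ \mathrm{load}(S)^2\}=O(m^2\log^2 m),
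\]
where $S$ ranges over the nonempty stopping sets. We do not determine the exponent of $h(q,m)$ or of $d(q,m)$ itself, because Theorem~\ref{th:main} does not exclude subquadratic stopping sets of high load.

Our counting argument is a form of the determinant method of Bombieri and Pila \cite{bp} and Heath-Brown \cite{hb}. It uses all primes at once, as do Salberger \cite{sal} and the two-dimensional larger sieve of Helfgott and Venkatesh \cite{hv}. We combine it with the choice of a subset of maximal ``quality,'' an idea taken from the work of Koukoulopoulos and Maynard \cite{km}.

Section~\ref{sec:prelim} fixes the notation and lists the quoted results. The bound on pairs with integer slope is proved in Section~\ref{sec:pairs}. In Section~\ref{sec:steps}, we apply it to stopping sets by a three-step argument. The lower bounds are deduced in Section~\ref{sec:lower}, and the construction is given in Section~\ref{sec:upper}. Section~\ref{sec:concl} discusses what remains open.

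\section{Preliminaries}\label{sec:prelim}

Following \cite{yan}, we identify the positions of $\mathcal C(q,m)$ with the points $P=(x_P,y_P)\in\F_q^2$. A \emph{block column} is a horizontal line $y=\mathrm{const}$. Put
\[
\pi_s(x,y)=x+sy,\qquad s\in\{0,\dots,m-1\}.
\]
The parity checks are the lines $\pi_s=\mathrm{const}$, and we call $s$ their \emph{slope}. A \emph{stopping set} is a set that meets no check in exactly one point. The support of a codeword is a stopping set, and iterative decoding corrects an erasure pattern if and only if the pattern contains no nonempty stopping set.

Two distinct points of $\F_q^2$, or of $\Q^2$, are \emph{$s$-aligned} if $\pi_s$ takes the same value on them. Their difference is then $\lambda(-s,1)$ with $\lambda\ne0$, so the pair determines $s$. In particular, a nonempty stopping set has more than $m$ elements.

Let $S$ be a stopping set. Permuting the points of $S$ cyclically on each check of slope $s$ gives a permutation $\sigma_s$ of $S$ without fixed points. The \emph{alignment graph} is the bipartite graph on a left and a right copy of $S$, with an edge of slope $s$ from $P$ to $\sigma_s(P)$ for every $P$ and $s$. It is a simple graph, and every vertex lies on exactly one edge of each slope. We write $e(U,W)$ for the number of edges between a left set $U$ and a right set $W$.

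\begin{example}\label{ex:near}
Let $m\le L\le q/2$. The two-column set $\{0,\dots,L-1\}\times\{0,1\}$ meets only $m(m-1)$ checks in exactly one point, however large $L$ is. The same holds, with $O(m^2)$ checks, for the parabola arc $\{(-u^2,u):|u|<L\}$, since the points with parameters $u$ and $s-u$ are $s$-aligned. Thus, sets of size far below $m^2$ can be close to stopping sets. Below, parabolas will be excluded by looking at their ends, while the first example is the reason for the appearance of the load.
\end{example}

We will use four known facts.
\begin{enumerate}
\item[F1)] A bipartite graph with nonempty sides $U,W$ and at least $\max\{a|U|,b|W|\}$ edges, $a,b>0$, has a nonempty subgraph with left degrees at least $a/3$ and right degrees at least $b/3$. Indeed, repeatedly deleting vertices of smaller degree removes at most two thirds of the edges.
\item[F2)] A nonzero integer of absolute value at most $M$ has $M^{o(1)}$ divisors.
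\item[F3)] (Binyamini, Cluckers, and Novikov \cite[Theorem~2]{bcn}.) A plane curve of degree $t$ that is irreducible over $\Q$ contains at most $ct^2M^{1/t}(\log M)^\kappa$ points of $\Z^2\cap[-M,M]^2$, where $M\ge2$ and $c,\kappa$ are absolute constants.
\item[F4)] (Walkowiak \cite{wal}.) Let $G\in\Z[s,\lambda]$ be irreducible over $\Q$, of degree at least $2$ in $\lambda$, and with coefficients bounded by $M\ge16$. The number of integers $1\le s\le m$, $m\ge2$, for which $G(s,\cdot)$ is reducible over $\Q$ is at most $c(\log M)^{19}m^{1/2}(\log m)^5$, where $c$ depends only on $\deg G$.
\end{enumerate}
From now on, a \emph{curve} in the rational plane is assumed to be defined and irreducible over $\Q$.

\section{Counting Pairs With Integer Slope}\label{sec:pairs}

For a finite set $A\subset\Z^2$, let $\iota(A)$ be the number of unordered pairs $P,Q\in A$ such that $y_P-y_Q$ is nonzero and divides $x_P-x_Q$. Let $\varphi(A)$ be the least sum of the degrees of $|A|$ monomials in $x,y$ whose evaluation matrix on $A$ is nonsingular. Choosing monomials greedily by degree shows that
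\[
\varphi(A)=\sum_{j\ge0}\bigl(|A|-r_j(A)\bigr),
\]
where $r_j(A)$ is the dimension of the space of functions on $A$ given by polynomials of degree at most $j$. Hence, $\varphi$ is invariant under translations and dilations, $\varphi(A)\ge|A|-1$, and $\varphi(A)=\binom{|A|}2$ if $A$ is collinear. By Laplace expansion, $\varphi(A)\ge\sum_i\varphi(A_i)$ for every partition of $A$ into sets $A_i$.

\begin{lemma}\label{lem:pairs}
For every $\eta>0$ and all sufficiently large $M$, every $T\subseteq\Z^2\cap[-M,M]^2$ satisfies $\iota(T)\le M^\eta\varphi(T)$.
\end{lemma}

\begin{IEEEproof}
For a finite $A\subset\Z^2$ and a prime power $\ell$, let $\varphi_\ell(A)$ be the sum of $\varphi(A')$ over the congruence classes $A'$ of $A$ modulo $\ell\Z^2$. For a prime $p$, put $v_p(A)=\sum_{k\ge1}\varphi_{p^k}(A)$. We claim that $p^{v_p(A)}$ divides the evaluation determinant on $A$ of any $|A|$ polynomials in $\Z[x,y]$.

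We use induction on the diameter, the case $|A|=1$ being trivial. By Laplace expansion, the determinant is a signed sum of products of minors, one minor for each class $A'=P_0+pA''$ modulo $p$. Expand each polynomial $f(P_0+pZ)$ in monomials of $Z$. The minor for $A'$ becomes an integer combination of terms $p^jE$, where $E$ is the evaluation determinant on $A''$ of monomials with degree sum $j$. If $E\ne0$, then $j\ge\varphi(A'')=\varphi(A')$. By induction, $p^{v_p(A'')}$ divides $E$. The claim follows, since $v_p(A)=\sum_{A'}(\varphi(A')+v_p(A''))$.

We may assume that $\iota(T)>0$. For $A\subseteq T$ with $|A|\ge2$, let $\Delta(A)\ge1$ be the diameter of $A$ in the maximum norm, divided by the greatest common divisor of all coordinates of all differences of points of $A$. Choose $A$ to maximize
\[
K=\frac{\iota(A)}{\varphi(A)\Delta(A)^{\eta/2}}.
\]
Then $\iota(T)\le K(2M)^{\eta/2}\varphi(T)$, so it suffices to show that $K\le M^{o(1)}$. Translate and rescale $A$ so that it contains the origin and the common divisor is $1$.

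A determinant attaining $\varphi(A)$ is a nonzero integer of absolute value at most $|A|!\,(2M)^{\varphi(A)}$. Also, $|A|!\le|A|^{\varphi(A)}$ and $|A|\le(2M+1)^2$. Put $\rho_\ell=\varphi_\ell(A)/\varphi(A)\le1$, and let $\Lambda$ be the von Mangoldt function. The claim gives
\begin{equation}\label{eq:budget}
\sum_\ell\Lambda(\ell)\rho_\ell\le3\log(2M+1).
\end{equation}

Choose a uniformly random pair $P,Q$ counted by $\iota(A)$, and let $\lambda=|y_P-y_Q|$. If $\ell\mid\lambda$, then $P$ and $Q$ lie in one class $A'$ modulo $\ell$. Such a class has $\Delta(A')\le\Delta(A)/\ell$, so the maximality of $K$ gives
\[
\iota(A')\le\iota(A)\,\ell^{-\eta/2}\varphi(A')/\varphi(A).
\]
Thus, $\Pr[\ell\mid\lambda]\le\ell^{-\eta/2}\rho_\ell$. Splitting the sum at $\ell=\sqrt{\log M}$ and using \eqref{eq:budget} for the larger values, we get
\[
\mathbb E\log\lambda=\sum_\ell\Lambda(\ell)\Pr[\ell\mid\lambda]
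=O\bigl((\log M)^{1/2}+(\log M)^{1-\eta/4}\bigr)=o(\log M).
\]
By Markov's inequality, at least half of the pairs have $\lambda\le L$, for some $L=M^{o(1)}$. Let $n_y$ be the number of points of $A$ with second coordinate $y$. Since $\varphi(A)\ge\sum_y\binom{n_y}2$,
\[
\frac{\iota(A)}2\le\sum_{1\le\lambda\le L}\sum_yn_yn_{y+\lambda}\le L\sum_yn_y^2\le L\bigl(2\varphi(A)+|A|\bigr)\le4L\varphi(A).
\]
Hence, $K\le8L$.
\end{IEEEproof}

The next lemma shows that $\varphi(T)$ is large only if some curve contains many points of $T$.

\begin{lemma}\label{lem:reg}
Let $K\ge1$ and $1\le|T|\le K^2$. If, for all $t$, every curve of degree $t$ contains at most $tK$ points of $T$, then $\varphi(T)\le6K|T|$.
\end{lemma}

\begin{IEEEproof}
Put $j=\lfloor2K\rfloor$. By counting dimensions, some nonzero polynomial $F$ of degree at most $j$ vanishes on $T$. We may take $F$ squarefree, with irreducible factors $F_i$ of degrees $t_i$. The polynomials of degree at most $j$, taken modulo $F_i$, form a space of dimension $t_i(j+1)-\binom{t_i}2>t_iK$. Thus, some $G_i$ of degree at most $j$ vanishes on $T\cap\{F_i=0\}$ and is not divisible by $F_i$. The polynomial $G=\sum_iG_iF/F_i$ vanishes on $T$, is coprime to $F$, and has degree at most $4K$.

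Therefore, $T$ lies in a zero-dimensional complete intersection in the projective plane. By the Koszul resolution, such a scheme imposes independent conditions on the forms of any degree at least $\deg F+\deg G-2$. Consequently, every function on $T$ is given by a polynomial of degree at most $6K$.
\end{IEEEproof}

\section{Deriving the Concentration of Stopping Sets}\label{sec:steps}

Fix $0<\eps<1$, and put $\gamma=\eps/100$. In this section, $m$ is sufficiently large and $q\ge m^C$, where $C=C(\eps)\ge5$ is sufficiently large. Implied constants and $o(1)$ terms depend only on $\eps$. A rational number is called \emph{small} if its numerator and denominator are at most $m^{O(1)}$ in absolute value.

\begin{proposition}\label{prop}
Let $S$ be a nonempty stopping set of size $mB\le m^{2-\eps}$. Suppose that nonempty sets $U,W\subseteq S$ and a number $D$ satisfy
\begin{equation}\label{eq:hyp}
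e(U,W)\ge\tfrac13\max\{m|U|,D|W|\},\qquad m^{\eps/2}\max\{\sqrt{|U|},B\}\le D\le m.
\end{equation}
Then neither of the following can hold:
\begin{enumerate}
\item[A)] $D=m$, and both $U$ and $W$ have load at most $m^{1-\eps}$;
\item[B)] $U$ has load $1$.
\end{enumerate}
\end{proposition}

We assume that A) or B) holds and derive a contradiction in three steps.
\begin{enumerate}
\item We copy a dense part of the alignment graph from $\F_q^2$ to points of $\Q^2$ with small coordinates.
\item We show that curves of bounded degree, other than horizontal lines, contain few of its left vertices.
\item We bound its number of edges using Section~\ref{sec:pairs}.
\end{enumerate}
Note that $B\ge1$, so $D\ge m^{\eps/2}$.

\subsection{First Step: A Rational Model}

Lifting all of $S$ to $\Q^2$ by linear algebra would require a very large $q$. We instead find a dense subgraph whose points depend on a bounded number of parameters. The lifting itself is a rectification argument in the style of \cite{blr}.

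\begin{lemma}\label{lem:model}
There are nonempty sets $U'\subseteq U$ and $W'\subseteq W$ with
\begin{equation}\label{eq:dense}
e(U',W')\ge m^{-2\gamma}\max\{m|U'|,D|W'|\}
\end{equation}
and an injection of $U'\cup W'$ into $\Q^2$, with small coordinates, such that
\begin{enumerate}
\item[i)] the ends of each edge of slope $s$ between $U'$ and $W'$ have $s$-aligned images,
\item[ii)] two images have the same $y$-coordinate if and only if the original points do, and
\item[iii)] if a set of images lies on a graph $x=f(y)$ with $\deg f\le2$, then so do the original points, for some such $f$ over $\F_q$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By F1), pass to a subgraph with left degrees at least $a=m/9$ and right degrees at least $b=D/9$. Define $\mu(A)=a|A|$ for a left set and $\mu(A)=b|A|$ for a right set. We construct a sequence of sets on alternating sides, starting with a single vertex, which we call a \emph{seed}. Suppose that the current set $A$ is on the left.

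If at least $\mu(A)/2$ right vertices have exactly one neighbor in $A$, then some left vertex $z\notin A$ is adjacent to at least $(b-1)\mu(A)/(2|U|)$ of them. Make $z$ a seed, and let the next set $A'$ consist of these vertices. Since $D^2\ge m^\eps|U|$,
\[
\mu(A')\ge\frac{b(b-1)}{2|U|}\mu(A)\ge m^\gamma\mu(A).
\]
Otherwise, let $A'$ be the set of right vertices with at least two neighbors in $A$. Then $e(A,A')\ge\mu(A)/2$. We continue with $A'$ if $\mu(A')\ge m^\gamma\mu(A)$, and we stop if not. The rule for a right set is symmetric and uses $m^2\ge m^\eps|W|$.

Since $1\le\mu\le m^3$, the process stops within $3/\gamma+1$ steps. Its last two sets are $U'$ and $W'$, in some order, and they satisfy \eqref{eq:dense}.

Every vertex of a set after the first has two distinct neighbors among the seeds and the preceding set. It is therefore the intersection of two checks of distinct slopes through these neighbors. Let $\theta$ be the vector of the $O(1)$ coordinates of the seeds. By induction, each coordinate of each point of $U'\cup W'$ is the value at $\theta$ of a linear form with small rational coefficients and denominators prime to $q$. Fix one such form for each coordinate.

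Replace $\theta$ by a vector of unknowns. Impose the equation $\pi_s(P)=\pi_s(Q)$ for every edge of slope $s$ between $U'$ and $W'$, and the equation $y_P=y_Q$ whenever it holds in $\F_q$. After clearing denominators, this is a homogeneous linear system with small integer coefficients, and $\theta$ solves it modulo $q$. Choose a maximal subsystem that is independent over $\Q$, and a nonzero maximal minor of it. The minor is small, so it is invertible modulo $q$ if $C$ is large. Cramer's rule then expresses the pivot unknowns in terms of the free unknowns by formulas that are valid over both $\Q$ and $\F_q$.

All coordinates are now linear forms in the free unknowns, again with small coefficients. The imposed equations hold identically, and one specialization modulo $q$ returns the original points. Consider the coordinate differences of all pairs of points and, for all quadruples, the determinant with rows $(1,y,y^2,x)$. These are $m^{O(1)}$ polynomials of degree at most $4$. Choose small integer values of the free unknowns at which none of them vanishes, except those that are identically zero. Each polynomial of the list that vanishes for the images then vanishes for the original points as well. This gives injectivity and properties i)--iii).
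\end{IEEEproof}

We identify the points with their images. For $P\in\Q^2$, let $\delta(P)$ be the least positive integer with $\delta(P)P\in\Z^2$. Write $\delta(P)P=(X,Y)$, so that $\gcd(X,Y,\delta(P))=1$. If $k\mid\delta(P)$ and $k\mid X+sY$, then $Y$ is invertible modulo $k$. Hence, for $k\mid\delta(P)$,
\begin{equation}\label{eq:den}
\frac{\delta(P)}k\,\pi_s(P)\in\Z\quad\text{for at most $m/k+1$ slopes $s$.}
\end{equation}

\begin{lemma}\label{lem:int}
After a dilation by a small integer, there is a nonempty subgraph with sides $U_1\subseteq U'$ and $W_1\subseteq W'$ such that $U_1\subset\Z^2$, the left degrees are at least $m^{1-6\gamma}$, and the right degrees are at least $D_1=Dm^{-6\gamma}$. Moreover, $\delta(Q)\le2m/D_1$ for all $Q\in W_1$.
\end{lemma}

\begin{IEEEproof}
For an edge $(P,Q)$ of slope $s$, write $\delta(P)=kk'$, where $k'$ is the denominator of $\pi_s(P)=\pi_s(Q)$. Then $k'\mid\delta(Q)$. By \eqref{eq:den} and F2), at most $m^{1-3\gamma+o(1)}|U'|$ edges have $k>m^{3\gamma}$. These are fewer than half of the edges, and we delete them. On the remaining neighbors $P$ of a given $Q$, the number $\delta(P)$ takes at most $m^{3\gamma+o(1)}$ values.

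Let $U^{(j)}$ be the set of left vertices with $\delta(P)=j$, and let $W^{(j)}$ be its neighborhood. Then $\sum_j|U^{(j)}|=|U'|$ and $\sum_j|W^{(j)}|\le m^{3\gamma+o(1)}|W'|$. By \eqref{eq:dense} and averaging, some nonempty $U^{(j)}$ sends at least
\[
m^{-5\gamma-o(1)}\bigl(m|U^{(j)}|+D|W^{(j)}|\bigr)
\]
edges to $W^{(j)}$. Apply F1) to this subgraph, and multiply all points by $j$.

Finally, each $Q\in W_1$ has $\pi_s(Q)\in\Z$ for at least $D_1$ slopes. Thus, \eqref{eq:den} with $k=\delta(Q)$ gives $D_1\le m/\delta(Q)+1$.
\end{IEEEproof}

For the rest of the section, neighbors and edges refer to this subgraph. Fix $C_1=C_1(\eps)$ such that all coordinates of $U_1\cup W_1$ have absolute value at most $m^{C_1-1}$, and put $t_0=\lceil8C_1/\eps\rceil$.

\subsection{Second Step: Curves of Bounded Degree}

We first treat parabolas over $\F_q$. Here we use that \emph{every} point of $S$ has a partner on every check through it. The count of points on a modular hyperbola at the end of the proof is a simple case of a result of Cilleruelo and Garaev \cite{cg}.

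\begin{lemma}\label{lem:par}
Let $\Pi\subset\F_q^2$ be given by $x=ay^2+by+c$ with $a\ne0$. If a point of $S\cap\Pi$ is aligned with $r$ other points of $S\cap\Pi$, then $r\le m^{o(1)}B$.
\end{lemma}

\begin{IEEEproof}
We may assume that $r\ge1$. Parametrize $\Pi$ by $u=-ay-b/2$. The check of slope $s$ through the point $u$ meets $\Pi$ only at $u$ and $s-u$. In particular, $r\le m$. Let $A\subseteq\F_q$ be the set of parameters of $S\cap\Pi$. Call $u\in A$ \emph{exposed} if $s-u\notin A$ for at least $m/10$ slopes $s$.

We claim that some interval of $m$ consecutive residues contains at least $r/10$ exposed elements. Suppose not. Since some such interval contains $r$ elements of $A$, there is an unexposed $u\in A$. More than $m/10$ slopes $s\ge3m/4$ satisfy $s-u\in A$, so one of them gives an unexposed $u'=s-u$. In the same way, some slope $s'\le m/4$ gives an unexposed element $s'-u'=u-(s-s')$, where $m/2\le s-s'<m$. Repeating this produces $\lfloor q/m\rfloor>|S|$ distinct elements of $A$, which is impossible.

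Thus, there are at least $mr/100$ pairs $(u,s)$, with $u$ in one interval of length $m$, for which the check of slope $s$ through $u$ contains a point of $S\setminus\Pi$. It suffices to show that a point $Q\notin\Pi$ lies on the checks of only $m^{o(1)}$ such pairs.

Put $v=-ay_Q-b/2$ and $u'=s-u$. If $Q$ lies on the check, then
\[
(u-v)(u'-v)=-a(x_Q-ay_Q^2-by_Q-c)\ne0.
\]
Let $(i,j)$, with integers $|i|,|j|\le2m$, be the difference between $(u,u')$ and one fixed solution. The equation becomes $ij+\beta i+\alpha j=0$ in $\F_q$, with $\alpha\beta\ne0$. Suppose that there are at least two solutions besides $(0,0)$. They are linearly independent, since a line meets a hyperbola in at most two points. Cramer's rule gives $\alpha=\alpha'/g$ and $\beta=\beta'/g$ in $\F_q$, with nonzero integers $\alpha',\beta'=O(m^3)$ and $g=O(m^2)$. As $q\ge m^5$, every solution satisfies $gij+\beta'i+\alpha'j=0$ in $\Z$. Equivalently, $(gi+\alpha')(gj+\beta')=\alpha'\beta'$, and F2) completes the proof.
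\end{IEEEproof}

\begin{lemma}\label{lem:curve}
Let $\Gamma$ be a curve of degree $t\le t_0$ that is not a horizontal line and contains more than $t_0^2$ points of $U_1\cup W_1$.
\begin{enumerate}
\item[i)] Let $1\le k\le m$. A vertex $P\in k^{-1}\Z^2$ outside $\Gamma$ has at most $m^{o(1)}$ neighbors in $\Gamma\cap k^{-1}\Z^2$.
\item[ii)] $|U_1\cap\Gamma|\le m^{7\gamma}B$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
By B\'ezout's theorem, $\Gamma$ is absolutely irreducible, and its equation $F$ is, up to a scalar, the only polynomial of degree at most $t$ vanishing at $t_0^2+1$ of the given points. By Cramer's rule, we may take $F$ to have small integer coefficients.

For i), let $Q$ be such a neighbor. The points $kP$ and $kQ$ are congruent modulo the nonzero integer $k(y_P-y_Q)$. Since $F(Q)=0$, this integer divides the small nonzero integer $k^tF(P)$. By F2), there are $m^{o(1)}$ choices for $y_Q$, and each gives at most $t$ points of $\Gamma$.

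For ii), let $P\in U_1$ be a nonsingular point of $\Gamma$, and write
\[
F\bigl(P+\lambda(-s,1)\bigr)=\lambda G(s,\lambda),\qquad G(s,\lambda)=\sum_{j=1}^tF_j(s)\lambda^{j-1}.
\]
The polynomials $F_j$ have small integer coefficients, and $F_1$ and $F_t$ are nonzero. A neighbor of $P$ on $\Gamma$ along an edge of slope $s$ gives a rational root $\lambda$ of $G(s,\cdot)$. We show that this happens for at most $m^{1-\eps/3}$ slopes.
\begin{itemize}
\item If $t=1$, then $F_1(s)=0$, which holds for at most one $s$.
\item If $t=2$ and $F_2$ is constant, then $\Gamma$ is a parabola $x=f(y)$. By Lemma~\ref{lem:model}, the original point $P$ and its neighbors on $\Gamma$ lie on a graph of degree at most $2$ over $\F_q$. If there are two or more neighbors, this graph is not a line. Lemma~\ref{lem:par} then bounds their number by $m^{o(1)}B\le m^{1-\eps+o(1)}$.
\item If $t=2$ and $F_2$ is not constant, then $F_1$ and $F_2$ have no common complex root, since $\Gamma$ contains no line. Hence, the ideal $(F_1,F_2)$ of $\Z[s]$ contains a small nonzero integer $g$. For a neighbor $Q$ with $\delta(Q)=k$, we have $k\lambda\in\Z$ and $kF_1(s)=-k\lambda F_2(s)$, so $F_2(s)\mid kg$. This leaves $m^{o(1)}$ slopes for each $k\le2m/D_1$, and at most $m^{1-\eps/2+6\gamma+o(1)}$ in total.
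\item If $t\ge3$, then $G$ is irreducible. Indeed, the substitution identifies $\Q[x,y,(y-y_P)^{-1}]$ with $\Q[s,\lambda,\lambda^{-1}]$, and $\lambda\nmid G$. Apart from the roots of $F_t$, each slope in question makes $G(s,\cdot)$ reducible. By F4), there are at most $m^{1/2+o(1)}$ of them.
\end{itemize}
Thus, $P$ has at least $m^{1-6\gamma}/2$ neighbors outside $\Gamma$. By i) with $k=\delta(Q)$, each $Q\in W_1\setminus\Gamma$ has at most $m^{o(1)}$ neighbors in $U_1\cap\Gamma$. Since $\Gamma$ has at most $t_0^2$ singular points,
\[
\bigl(|U_1\cap\Gamma|-t_0^2\bigr)\,m^{1-6\gamma}/2\le m^{o(1)}|W_1|\le m^{1+o(1)}B,
\]
which proves ii).
\end{IEEEproof}

The bound in ii) holds trivially for curves with at most $t_0^2$ points of $U_1\cup W_1$.

\subsection{Third Step: Counting the Edges}

Put $N=|U_1|$, so that $D_1\le N\le|U|$. By Lemma~\ref{lem:int}, there is a value $k\le2m/D_1\le m$ such that the right vertices with $\delta(Q)=k$ carry at least $m^{1-6\gamma}N\cdot D_1/(2m)$ edges. Let $W_0$ consist of all these vertices if there are at most $N$ of them, and of any $N$ of them otherwise. In the second case, $W_0$ carries at least $ND_1$ edges. In both cases, $|W_0|\le N$ and
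\begin{equation}\label{eq:many}
e(U_1,W_0)\ge\tfrac12m^{-12\gamma}DN.
\end{equation}

Put $R=Dm^{-\eps/4}$. By \eqref{eq:hyp},
\begin{equation}\label{eq:R}
R\ge m^{\eps/4}\max\{\sqrt N,B\}.
\end{equation}
Call a curve \emph{rich} if it has degree at most $t_0$ and contains more than $R$ points of $W_0$. There are at most $2N/R\le\sqrt N$ rich curves. Otherwise, $j=\lceil2N/R\rceil=o(\sqrt N)$ of them would cover at least $jR-j^2t_0^2>N$ points of $W_0$, by B\'ezout's theorem.

Assign each point of $W_0$ that lies on a rich curve to one such curve. Let $X$ be the set assigned to a rich curve $\Gamma$. If $\Gamma$ is not a horizontal line, then the two parts of Lemma~\ref{lem:curve} give
\[
e(U_1,X)\le m^{o(1)}N+m^{7\gamma}B|X|.
\]
In case A), no horizontal line is rich, since $R=m^{1-\eps/4}$. In case B), we treat a horizontal line by the pair count behind Gallagher's larger sieve \cite{gal}. A common neighbor $P$ of distinct points $Q,Q'\in X$ satisfies $k(y_P-y_Q)\mid k(x_Q-x_{Q'})$. As $U_1$ has load $1$, there are at most $m^{o(1)}$ such $P$. If $r_P$ is the number of neighbors of $P$ in $X$, then $\sum_Pr_P(r_P-1)\le m^{o(1)}|X|^2$, and the Cauchy--Schwarz inequality gives
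\[
e(U_1,X)\le N+m^{o(1)}\sqrt N|X|.
\]
Summing over the rich curves and using \eqref{eq:R}, we find that at most
\[
m^{o(1)}N^{3/2}+m^{7\gamma}BN\le RN
\]
edges end at points of $W_0$ on rich curves.

Let $W_2$ be the rest of $W_0$, and put $T=k(U_1\cup W_2)$. This is a set of at most $2N$ integer points in $[-M,M]^2$, where $M=m^{C_1}$. A curve of degree $t$ contains at most $2tR$ points of $T$:
\begin{itemize}
\item If $t\le t_0$, it contains at most $R$ points of $kW_2$. It also contains at most $R$ points of $kU_1$, by Lemma~\ref{lem:curve} or by the bound on the load of $U$.
\item If $t_0<t\le2\sqrt N$, then F3) gives at most $2ct\sqrt N\,m^{\eps/8}(\log M)^\kappa\le tR$ points.
\item If $t>2\sqrt N$, then $|T|\le2N\le tR$.
\end{itemize}
Lemma~\ref{lem:reg} with $K=2R$ gives $\varphi(T)\le24RN$. Lemma~\ref{lem:pairs} with $\eta=\gamma/C_1$ then gives
\[
e(U_1,W_2)\le2\iota(T)\le48m^\gamma RN.
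\]
Altogether, $e(U_1,W_0)\le49m^{\gamma-\eps/4}DN$. This contradicts \eqref{eq:many}, since $13\gamma<\eps/4$. Proposition~\ref{prop} is proved. \hfill$\blacksquare$

\section{Lower Bounds}\label{sec:lower}

We can now state the main result.

\begin{theorem}\label{th:main}
For every $0<\eps<1$, there are constants $C$ and $m_0$ with the following property. Let $m\ge m_0$, let $q\ge m^C$ be prime, and let $S$ be a nonempty stopping set of $\mathcal C(q,m)$.
\begin{enumerate}
\item[a)] $S$ meets at most $m^\eps(|S|/m)^2$ block columns.
\item[b)] If $|S|\le m^{2-\eps}$, then more than $2|S|/5$ elements of $S$ lie in block columns that each contain more than $m^{1-\eps}$ elements of $S$.
\end{enumerate}
In particular, iterative decoding corrects every erasure pattern of size at most $m^{2-\eps}$ and load at most $m^{1-\eps}$.
\end{theorem}

\begin{IEEEproof}
Write $|S|=mB$. For a), let $U$ contain one point of $S$ from each block column that $S$ meets, and suppose that $|U|>m^\eps B^2$. Since $|U|\le mB$, it follows that $|S|<m^{2-\eps}$. Take $W=S$ and $D=|U|/B\le m$. Then $e(U,W)=m|U|=D|W|$, $D>m^{\eps/2}\sqrt{|U|}$, and $D>m^\eps B$. This contradicts case B) of Proposition~\ref{prop}.

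For b), let $U$ be the set of elements of $S$ in the other block columns, and suppose that $|U|\ge3|S|/5$. Each permutation $\sigma_s$ maps at least $|U|-|S\setminus U|\ge|U|/3$ elements of $U$ into $U$. Hence, \eqref{eq:hyp} holds with $W=U$ and $D=m$. This contradicts case A).
\end{IEEEproof}

Part a) turns a lower bound on the number of occupied block columns into a lower bound on the size.

\begin{theorem}\label{th:dist}
With $C$ and $m_0$ as in Theorem~\ref{th:main}, $d(q,m)\ge m^{3/2-\eps}$ for all $m\ge m_0$ and all primes $q\ge m^C$. For $m$ sufficiently large and $q\ge2^{m^2}$, the same bound holds for $h(q,m)$.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{th:main}, it suffices to show that a nonzero codeword, respectively a nonempty stopping set, with $n\le m^{3/2}$ elements meets more than $m$ block columns.

For codewords, this is the usual Vandermonde argument for array codes \cite{br}. Let $f_y\in\F_2[X]$ be the polynomial of degree less than $q$ formed from block column $y$. For every $q$th root of unity $\zeta\ne1$ over $\F_2$, the checks give $\sum_yf_y(\zeta)\zeta^{sy}=0$ for $0\le s<m$. If at most $m$ block columns were occupied, then all $f_y(\zeta)$ would vanish. Each block column would then be empty or full, contrary to $0<n<q$.

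For a stopping set, apply the Cramer's rule argument from the proof of Lemma~\ref{lem:model} with all $2n$ coordinates as unknowns. By Hadamard's inequality, the minors are at most $(2m)^{2n}<q$ in absolute value. We obtain a copy of $S$ in $\Q^2$ that preserves all edges and all equalities and inequalities between $y$-coordinates. Consider the convex piecewise linear function $s\mapsto\max_P(x_P+sy_P)$ of a real variable. At each of $s=0,\dots,m-1$, the maximum is attained by two points with different $y$-coordinates. The function thus has at least $m$ breakpoints, so at least $m+1$ values of $y$ occur.
\end{IEEEproof}

The load condition can be removed by a different choice of block rows. For $\mathcal A\subseteq\F_q$, let $\mathcal C(q,\mathcal A)$ be the array code of length $q^2$ whose checks are the lines $x+ay=\mathrm{const}$, $a\in\mathcal A$.

\begin{theorem}\label{th:three}
Let $\mathcal A=\{i,\ i^{-1},\ 1+i^{-1}:1\le i\le m\}\subset\F_q$. For every $0<\eps<1$, there is a constant $C$ such that $\mathcal C(q,\mathcal A)$ has stopping distance greater than $m^{2-\eps}$ for all large $m$ and all primes $q\ge m^C$.
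\end{theorem}

\begin{IEEEproof}
In each of the coordinate systems $(X,Y)=(x,y)$, $(y,x)$, and $(y,x+y)$, the checks include the lines $(X+Y)+sY=\mathrm{const}$, $0\le s<m$. Thus, a stopping set $S$ of size $0<n\le m^{2-\eps}$ is a stopping set for three copies of $\mathcal C(q,m)$, whose block columns form three different parallel classes.

Apply Theorem~\ref{th:main} with $\eps/3$. In each class, at most $n/m^{1-\eps/3}$ lines cover more than $2n/5$ points of $S$. Two of these three families of lines have at most $n^2/m^{2-2\eps/3}\le nm^{-\eps/3}$ points in common. Hence, $n\ge6n/5-3nm^{-\eps/3}$, which is false for large $m$.
\end{IEEEproof}

\section{Upper Bound on $h(q,m)$}\label{sec:upper}

The following construction shows that the exponents $2$ and $1$ in the erasure guarantee of Theorem~\ref{th:main} cannot both be increased.

\begin{theorem}\label{th:upper}
For $m\ge2$ and every prime $q>m^2$, the code $\mathcal C(q,m)$ has a nonempty stopping set that lies in $m+1$ block columns and has load $O(m\log m)$. Consequently, $h(q,m)=O(m^2\log m)$, uniformly in $q$.
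\end{theorem}

\begin{IEEEproof}
Let $Z\subset\Z^2$ be the set of subset sums of the vectors $(-s,1)$, $0\le s<m$. Adding or removing $s$ from a subset shows that every line $\pi_s=\mathrm{const}$ that meets $Z$ does so at least twice. Let $\nu(P)$ be the least number of points of $Z$ on one of the $m$ such lines through $P\in Z$.

The points of $Z$ are exactly
\[
P=\Bigl(-\tbinom k2-j,\ k\Bigr),\qquad j\ge0,\quad j':=k(m-k)-j\ge0.
\]
We claim that $\nu(P)\ge\sqrt{\min\{j,j'\}}/8$. Complementing subsets exchanges $j$ with $j'$ and $k$ with $m-k$. The reflection $s\mapsto m-1-s$ exchanges $j$ with $j'$ and fixes $k$. Both symmetries preserve $\nu$, so we may assume that $k\le m/2$ and $j\le j'$. Then $j'\ge km/4$ and $\sqrt j\le m/2$. At the point $P+t(-s,1)$, the two parameters are
\[
j(t)=j+(s-k)t-\tfrac{t(t-1)}2,\qquad j'(t)=j'+(m-1-k-s)t-\tfrac{t(t-1)}2.
\]
Let $t$ be an integer with $0\le t\le\sqrt j/8$. We always have $j'(t)\ge j'-kt-t^2\ge0$. If $s\ge k$ or $k\le\sqrt j$, then also $j(t)\ge0$. In the remaining case, $s<k$ and $t\le k/8$, so $j(-t)\ge j-t^2\ge0$ and $j'(-t)\ge j'-mt-t^2\ge0$. This proves the claim.

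Keep each $P\in Z$ independently with probability $\min\{1,100\log m/\nu(P)\}$. A line with at most $100\log m$ points of $Z$ keeps all of them. Any other line keeps at least $100\log m$ points in expectation, so by Chernoff's bound it keeps fewer than two with probability at most $m^{-12}$. At most $m^4$ lines meet $Z$. By the claim, the expected number of points kept for a given $k$ is at most
\[
2+2\sum_{1\le j\le m^2}\frac{800\log m}{\sqrt j}=O(m\log m).
\]
Another application of Chernoff's bound shows that, with positive probability, every line meeting $Z$ keeps at least two points and the load is $O(m\log m)$. Reduction modulo $q>m^2$ is injective on $Z$ and gives the required stopping set.

If $q\le m^2$, then two full block columns form a stopping set of size $2q\le2m^2$.
\end{IEEEproof}

We remark that the polynomial $\prod_{s=0}^{m-1}(1+X^{-s}Y)$ over $\F_2$ is a codeword supported in $Z$. Thus, $d(q,m)\le|Z|=(m^3+5m+6)/6$ for $q>m^2$.

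\section{Conclusion and Future Work}\label{sec:concl}

We have shown that, at polynomial length, a stopping set of an array LDPC code with at most $m^{2-\eps}$ elements must be concentrated in few block columns. This gave a nearly quadratic erasure guarantee for patterns of moderate load, a construction with matching exponents, and the bound $d(q,m)\ge m^{3/2-\eps}$.

The unrestricted exponents remain open. For $q\ge2^{m^2}$, the exponent of $h(q,m)$ lies between $3/2$ and $2$, and that of $d(q,m)$ lies between $3/2$ and $3$. We expect the first to equal $2$. By Theorem~\ref{th:main}, a proof would only have to deal with sets that have a large part in block columns with nearly $m$ or more elements. It would also be useful to prove the stopping distance bound of Theorem~\ref{th:dist} for polynomial $q$, and to obtain explicit constants, since our results are asymptotic in $m$ and say nothing about small column weights.

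\end{document}
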